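\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\kk}{{\Bbbk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{{\tilde{X}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dperf}{\mathrm{D}^{\mathrm{perf}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cRHom}{\mathrm{R}\mathcal{H}\!\mathit{om}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
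\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Simultaneous categorical resolutions by d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuznetsov's theorem on simultaneous categorical resolutions of singularities,
under its original hypotheses and over an arbitrary field.
The main step is an explicit semiorthogonal decomposition of the bounded derived category of the reducible central fiber of a blowup,
obtained by d\'evissage from two short exact sequences.
It shows that the central fiber of the resolution consists of perfect complexes;
smoothness over the base then follows by applying the projection functor to skyscraper sheaves.
As an application we recover the simultaneous resolution of even-dimensional nodal degenerations.
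\end{abstract}

\maketitle

\section{Introduction}

Consider a flat projective family $f \colon X \to B$ over a smooth curve with a marked closed point~$o$.
We write
\begin{equation*}
X_o \coloneqq f^{-1}(o),
\qquad
B^o \coloneqq B \setminus \{o\},
\qquad
X^o \coloneqq f^{-1}(B^o),
\end{equation*}
and suppose that $X^o \to B^o$ is smooth.
If $X_o$ is a complex surface with rational double points,
then by the work of Atiyah, Brieskorn, and Tyurina~\cite{At,Bri,Tyu}
the singularities of~$X$ and~$X_o$ can be resolved by one and the same modification, after a finite base change.
In higher dimensions this fails already for a node.
Kuznetsov~\cite{K22} found that the following substitute is still available.

\begin{definition}[{\cite[Definition~1.4]{K22}}]
\label{def:scr}
Let $\cD$ be an enhanced $B$-linear triangulated category and let
\begin{equation*}
\pi^* \colon \Dperf(X) \to \cD,
\qquad
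\pi_* \colon \cD \to \Db(X)
\end{equation*}
be enhanced $B$-linear functors.
These data form a {\sf simultaneous categorical resolution} of~$(X,X_o)$
if $\cD$ is smooth and proper over~$B$, the functor $\pi^*$ is left adjoint to~$\pi_*$, and $\pi_* \circ \pi^* \cong \id$.
\end{definition}

The main theorem of that paper, \cite[Theorem~3.11]{K22},
produces such a category~$\cD$ from a blowup $\tX \to X$ and a suitable Lefschetz decomposition of the exceptional divisor~$E$.
Our goal is to give a simpler proof of it.
The full statement needs some notation and appears below as Theorem~\ref{thm:main};
its best known special case is the following.

\begin{theorem}[{\cite[Theorem~1.7]{K22}}]
\label{thm:nodal}
Let $f \colon X \to B$ be as above, over a field~$\kk$ with $\operatorname{char}\kk \ne 2$, and let $\dim X_o = 2n \ge 2$.
Suppose that a $\kk$-point $x_o$ is an ordinary double point of both $X$ and~$X_o$,
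and that both schemes are smooth away from it.
Then $(X,X_o)$ has a simultaneous categorical resolution over an extension of~$\kk$ of degree at most~$2$.
\end{theorem}

The category $\cD \subset \Db(\tX)$ goes back to~\cite{K08}, and the difficulty is to see that it is smooth over~$B$,
although the central fiber $W = Y \cup E$ of~$\tX$ is reducible (here $Y$ is the strict transform of~$X_o$).
The proof in~\cite{K22}, which is the only one we know of (see~\cite[\S4]{K23} for a survey), has three stages.
First, the perfect part of the central fiber~$\cD_o$ is identified with a subcategory of~$\Db(Y)$
by means of a gluing theorem for enhanced categories from~\cite{GR}.
Second, $\cD_o$ is shown to coincide with its perfect part
by means of strong generation~\cite{Lun} and the representability theorem of~\cite{BV}.
Third, a general fiberwise criterion for smoothness and properness is established and applied.

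We work instead with the whole bounded derived category of~$W$ and decompose it as
\begin{equation}
\label{eq:intro}
\Db(W) = \langle \cN, \cP \rangle,
\end{equation}
where $\cN$ is generated by all Lefschetz components of~$\Db(E)$ but the last,
and $\cP$ consists of the perfect complexes whose restriction to~$E$ lies in the last one (Proposition~\ref{prop:key}).
The advantage of $\Db(W)$ over $\Dperf(W)$ is that it is generated by sheaves on~$Y$ and sheaves on~$E$,
so that \eqref{eq:intro} can be checked with two short exact sequences.
The only gluing involved is that of a single complex.
The decomposition identifies $\cD_o$ with~$\cP$.
In particular, the projection to~$\cD$ of a skyscraper sheaf on~$W$ is the pushforward of a perfect complex on~$W$,
and this forces the kernel of the projection functor to be perfect (Proposition~\ref{prop:criterion}),
which is what smoothness over~$B$ means.
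Thus the gluing theorem, strong generation, the representability argument for~$\cD_o$, and the general fiberwise criterion all drop out.
Besides standard facts about derived categories, the proof of Theorem~\ref{thm:main} quotes only Theorem~\ref{thm:bc},
which is needed to define the terms in its statement.

Several ingredients are not new.
The category~$\cP$ and its embedding into~$\Db(Y)$ occur in~\cite[Propositions~3.5 and~3.7]{K22}, and Lemma~\ref{lem:divisor} is from~\cite{K08}.
Lemma~\ref{lem:patching} is a form of Milnor patching~\cite[\S2]{Mil}; see~\cite{BB,CL} for other derived versions.
We prove all of these directly.
Testing a kernel on skyscraper sheaves is a familiar device, see, e.g., \cite[\S4]{Bridgeland} and~\cite{HLS}.
Finally, \eqref{eq:intro} has the shape of an absorption of singularities in the sense of Kuznetsov and Shinder,
and for a union of two lines it is~\cite[Example~1.2(b)]{KS}.
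Our~\S\ref{sec:linear} is close in spirit to~\cite[Theorem~1.5]{KS}, where an absorption is part of the hypotheses.
We do not reprove the fiberwise criterion~\cite[Theorem~2.10]{K22},
which applies in far greater generality than is needed here.

\medskip

{\bf Conventions.}
The base field~$\kk$ is arbitrary, schemes are quasiprojective over~$\kk$, and ``smooth'' with no base specified means smooth over~$\kk$.
The point~$o$ need not be rational.
Note that a nonempty $\kk(o)$-scheme which is smooth over~$\kk$ is smooth over~$\kk(o)$,
since its existence forces $\kk(o)/\kk$ to be separable.
We write $\Db$ for the bounded derived category of coherent sheaves and $\Dperf$ for the category of perfect complexes.
Subcategories are strictly full, and all functors, including restrictions $F \mapsto F\vert_E$, are derived.
If $e$ is the embedding of a Cartier divisor with conormal bundle~$M$, there is a standard distinguished triangle
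\begin{equation}
\label{eq:divisor}
C \otimes M[1] \to e^*e_*C \to C.
\end{equation}

\section{Linear categories over a curve}
\label{sec:linear}

In this section $g \colon V \to B$ is a flat projective morphism from a smooth scheme~$V$,
and $j \colon V_o \to V$ is the embedding of its central fiber.
We fix a semiorthogonal decomposition
\begin{equation*}
\Db(V) = \langle \cB, \cD \rangle
\end{equation*}
whose components are admissible and {\sf $B$-linear}, i.e., stable under tensoring with~$g^*\Dperf(B)$.
We denote by $p_1,p_2 \colon V \times_B V \to V$ the projections.

\subsection{The central fiber}

The following foundational result provides the kernel~$\Delta_\cD$ and the central fiber~$\cD_o$.

\begin{theorem}[{\cite[Lemma~2.9, Theorems~5.6 and~7.3]{K11}}]
\label{thm:bc}
The projection functor $\pr_\cD$ has finite cohomological amplitude,
and there is an object $\Delta_\cD \in \Db(V \times_B V)$ such that
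\begin{equation*}
\pr_\cD(F) \cong p_{2*}(p_1^*F \otimes \Delta_\cD).
\end{equation*}
Base change to the point~$o$ gives a semiorthogonal decomposition $\Db(V_o) = \langle \cB_o, \cD_o \rangle$
with $j_*\cB_o \subset \cB$ and $j_*\cD_o \subset \cD$.
\end{theorem}

We never need the construction of~$\cD_o$, because the last property determines it.

\begin{lemma}
\label{lem:recognition}
Let $\Db(V_o) = \langle \cN, \cP \rangle$ be any semiorthogonal decomposition with $j_*\cN \subset \cB$ and~$j_*\cP \subset \cD$.
Then
\begin{equation}
\label{eq:recognition}
\cP = \{ F \in \Db(V_o) \mid j_*F \in \cD \} = \cD_o.
\end{equation}
\end{lemma}

\begin{proof}
The functor $j_*$ takes the decomposition triangle $P \to F \to N$ of~$F$ to that of~$j_*F$.
So $j_*F \in \cD$ if and only if $j_*N = 0$, i.e., $N = 0$.
This is the first equality, and the second is its special case for $\langle \cB_o, \cD_o \rangle$.
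\end{proof}

\subsection{A criterion for smoothness and properness}

We use the same definition as in~\cite[Definition~2.6]{K22}; for its intrinsic form see~\cite[\S4]{Per}.
All objects of~$\cD$ are perfect because $V$ is smooth.

\begin{definition}
The category $\cD$ is {\sf smooth over~$B$} if $\Delta_\cD$ is a perfect complex.
It is {\sf proper over~$B$} if $g_*\cRHom(F_1,F_2)$ is perfect for all $F_1,F_2 \in \cD$.
\end{definition}

Recall that \emph{a bounded coherent complex is perfect near a point~$z$ if and only if its derived fiber at~$z$ is bounded}.
Indeed, if the fiber is bounded, a sufficiently high syzygy sheaf in a local free resolution has $\Tor_1(-,\kk(z)) = 0$,
and so is free near~$z$.
At a regular point the condition always holds.

\begin{proposition}
\label{prop:criterion}
Assume that $g$ is smooth outside a smooth closed subscheme $\Sigma \subset V_o$.
If $\cD_o \subset \Dperf(V_o)$, then $\cD$ is smooth and proper over~$B$.
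\end{proposition}

\begin{proof}
Properness is automatic, since $g_*$ maps $\Dperf(V)$ to $\Db(B) = \Dperf(B)$.

We check that the derived fiber of $\Delta_\cD$ at any closed point $z \in V \times_B V$ is bounded.
If $p_1(z)$ or $p_2(z)$ lies outside~$\Sigma$, then one of the projections to~$V$ is smooth at~$z$,
so $z$ is a regular point and there is nothing to prove.
Otherwise $x \coloneqq p_1(z)$ lies in~$\Sigma$ and
\begin{equation*}
z \in x \times_o \Sigma \subset x \times_o V_o = p_1^{-1}(x).
\end{equation*}
Let $K$ be the restriction of $\Delta_\cD$ to $p_1^{-1}(x)$,
and let $q \colon x \times_o V_o \to V_o$ be the projection, which is finite and flat.
Flatness of~$p_1$ and the projection formula give
\begin{equation*}
j_*q_*K \cong p_{2*}(p_1^*\cO_x \otimes \Delta_\cD) \cong \pr_\cD(\cO_x) \in \cD.
\end{equation*}
Pushforward along a finite morphism detects boundedness, so $q_*K \in \Db(V_o)$.
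By~\eqref{eq:recognition} we have $q_*K \in \cD_o$, hence $q_*K$ is perfect.
Therefore $q_*(K\vert_{x \times_o \Sigma}) \cong (q_*K)\vert_\Sigma$ is bounded, and so is $K\vert_{x \times_o \Sigma}$.
The scheme $x \times_o \Sigma$ is regular, so the derived fiber of this complex at~$z$ is bounded,
and this is the derived fiber of~$\Delta_\cD$.
\end{proof}

\begin{remark}
The proof uses only that the kernel lies in $\Db(V \times_B V)$ and that its functor takes values in~$\cD$.
So it applies equally to the projection onto the first component of~$\langle \cD, {}^\perp\cD \rangle$.
\end{remark}

\section{Construction of the resolution}

In~\S\ref{ss:setup} we fix the hypotheses and define the category~$\cD$.
In~\S\ref{ss:fiber} we establish the decomposition~\eqref{eq:intro}, and in~\S\ref{ss:main} we deduce the main theorem.

\subsection{Blowups and Lefschetz decompositions}
\label{ss:setup}

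Let $f \colon X \to B$ be as in the Introduction and let $Z \subset X_o$ be a smooth closed subscheme.
Set
\begin{equation*}
\pi \colon \tX \coloneqq \Bl_Z(X) \to X,
\qquad
g \coloneqq f \circ \pi,
\qquad
W \coloneqq g^{-1}(o),
\qquad
Y \coloneqq \Bl_Z(X_o).
\end{equation*}
Let $E \subset \tX$ and $E_o \subset Y$ be the exceptional divisors, $p \colon E \to Z$ the projection, and $L \coloneqq \cO_E(-E)$.
We also write $L$ for its restriction to~$E_o$.
We assume that
\begin{equation}
\label{eq:geometric}
\text{$\tX$, $Y$, $E$, $E_o$ are smooth, and $W$ is reduced.}
\end{equation}
The morphism $g$ is flat, as every component of~$\tX$ meets $X \setminus Z$ and so dominates~$B$.
The scheme $Y$ is the closure of $W \setminus E$.
Hence $W = Y + E$ as divisors on~$\tX$, and $E_o = Y \cap E$ as schemes.
In particular, $g$ is smooth outside~$E_o$.
We name the embeddings as follows:
\begin{equation*}
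\xymatrix{
E_o \ar[r]^{i_E} \ar[d]_{i_Y} & E \ar[d]_{r_E} \ar[dr]^{\eps}
\\
Y \ar[r]_{r_Y} & W \ar[r]_j & \tX.
}
\end{equation*}
The ideal of $Y$ in~$W$ is $\cO_\tX(-Y)/\cO_\tX(-Y-E) = \cO_E(-Y)$, which is also the ideal of~$E_o$ in~$E$.
Since $\cO_E(Y + E)$ is trivial, $\cO_E(-Y) \cong L^{-1}$.
This gives two exact sequences:
\begin{gather}
\label{eq:seq-w}
0 \to r_{E*}L^{-1} \to \cO_W \to r_{Y*}\cO_Y \to 0,
\\
\label{eq:seq-e}
0 \to L^{-1} \to \cO_E \to i_{E*}\cO_{E_o} \to 0.
\end{gather}

Next, we fix a {\sf left Lefschetz decomposition} of~$\Db(E)$ with respect to~$L$, that is, a semiorthogonal decomposition
\begin{equation}
\label{eq:lef-e}
\Db(E) = \langle \cA_{1-m} \otimes L^{1-m}, \dots, \cA_{-1} \otimes L^{-1}, \cA_0 \rangle,
\qquad
\cA_{1-m} \subset \dots \subset \cA_{-1} \subset \cA_0.
\end{equation}
Since $\Ext^\bullet(\cA_{-1}, \cA_{-1} \otimes L^{-1}) = 0$, the sequence~\eqref{eq:seq-e} shows that $i_E^*$ is fully faithful on~$\cA_{-1}$.
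Thus $\cA'_k \coloneqq i_E^*(\cA_k)$ is a triangulated subcategory of~$\Db(E_o)$ for $k \le -1$.
We assume that
\begin{equation}
\label{eq:a0}
p^*\Dperf(Z) \subset \cA_0,
\qquad
\cA_{-1} = \cA_0,
\end{equation}
and that the categories $\cA'_k$ form a left Lefschetz decomposition
\begin{equation}
\label{eq:lef-eo}
\Db(E_o) = \langle \cA'_{1-m} \otimes L^{2-m}, \dots, \cA'_{-2} \otimes L^{-1}, \cA'_{-1} \rangle.
\end{equation}
These hypotheses remain in force for the rest of the section.

\begin{lemma}[{cf.~\cite[\S4]{K08}}]
\label{lem:divisor}
Let $e \colon D \to V$ be the embedding of a smooth projective divisor into a smooth scheme,
and let $\Db(D) = \langle \cC_{1-l} \otimes M^{1-l}, \dots, \cC_0 \rangle$
be a left Lefschetz decomposition with respect to $M = \cO_D(-D)$.
Then there is a semiorthogonal decomposition with admissible components
\begin{equation*}
\Db(V) = \big\langle e_*(\cC_{1-l} \otimes M^{1-l}), \dots, e_*(\cC_{-1} \otimes M^{-1}), \{ F \mid e^*F \in \cC_0 \} \big\rangle.
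\end{equation*}
\end{lemma}

\begin{proof}
Take $C \in \cC_k \otimes M^k$ and $C' \in \cC_{k'} \otimes M^{k'}$ with $k' \le k \le -1$.
Then $C \otimes M$ lies in $\cC_{k+1} \otimes M^{k+1}$, so $\Ext^\bullet(C \otimes M, C') = 0$,
and \eqref{eq:divisor} gives $\Ext^\bullet(e_*C, e_*C') \cong \Ext^\bullet(C,C')$.
Thus $e_*$ embeds these components fully faithfully and semiorthogonally.
They are admissible in $\Db(D)$ because $D$ is smooth and projective,
and their images are admissible because $e_*$ has both adjoints.
So the images generate an admissible subcategory~$\cB$, and by adjunction ${}^\perp\cB = \{ F \mid e^*F \in \cC_0 \}$.
This gives the decomposition and right admissibility of~${}^\perp\cB$.
Objects of~$\cB$ have proper support, so ${}^\perp\cB = (\cB \otimes \omega_V^{-1})^\perp$ by Serre duality,
and hence ${}^\perp\cB$ is also left admissible.
\end{proof}

Applying the lemma to \eqref{eq:lef-e} and~\eqref{eq:lef-eo}, we obtain admissible subcategories
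\begin{equation}
\label{eq:def-d}
\cD \coloneqq \{ F \in \Db(\tX) \mid F\vert_E \in \cA_0 \},
\qquad
\cD' \coloneqq \{ G \in \Db(Y) \mid G\vert_{E_o} \in \cA'_{-1} \},
\end{equation}
and semiorthogonal decompositions
\begin{align}
\label{eq:sod-tx}
\Db(\tX) &= \langle \cB, \cD \rangle,
\qquad
\cB \coloneqq \langle \eps_*(\cA_{1-m} \otimes L^{1-m}), \dots, \eps_*(\cA_{-1} \otimes L^{-1}) \rangle,
\\
\label{eq:sod-y}
\Db(Y) &= \langle i_{Y*}(\cA'_{1-m} \otimes L^{2-m}), \dots, i_{Y*}(\cA'_{-2} \otimes L^{-1}), \cD' \rangle.
\end{align}
The pullback to~$E$ of a perfect complex on~$B$ is a sum of shifts of~$\cO_E$, so $\cB$ and~$\cD$ are $B$-linear.
Hence \S\ref{sec:linear} applies to~\eqref{eq:sod-tx}, with $V = \tX$ and $V_o = W$.

\subsection{Bounded derived category of the reducible fiber}
\label{ss:fiber}

We first explain how to glue one complex.

\begin{lemma}
\label{lem:patching}
Let $G \in \Dperf(Y)$ and $A \in \Dperf(E)$, and let $\theta \colon G\vert_{E_o} \to A\vert_{E_o}$ be an isomorphism.
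Then there is $F \in \Dperf(W)$ with $F\vert_Y \cong G$ and $F\vert_E \cong A$.
\end{lemma}

\begin{proof}
Define $F \in \Db(W)$ by a distinguished triangle
\begin{equation*}
F \to r_{Y*}G \oplus r_{E*}A \xrightarrow{\ (\theta \circ \mathrm{res},\, -\mathrm{res})\ } r_{E*}i_{E*}(A\vert_{E_o}).
\end{equation*}
We claim that $F$ is perfect and that the induced maps $F\vert_Y \to G$ and $F\vert_E \to A$ are isomorphisms.
This can be checked on stalks, and it is clear outside~$E_o$.
Let $R$, $R_Y$, $R_E$, $R_0$ be the local rings of $W$, $Y$, $E$, $E_o$ at a point of~$E_o$.
As $W$ is reduced, $R = R_Y \times_{R_0} R_E$.

Represent the stalks of $G$ and~$A$ by bounded complexes $G^\bullet$ and~$A^\bullet$ of finite free modules over $R_Y$ and~$R_E$
which are minimal, i.e., have zero differentials modulo the maximal ideal.
Then $\theta$ is represented by a quasiisomorphism $G^\bullet \otimes R_0 \to A^\bullet \otimes R_0$.
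By minimality it is termwise invertible modulo the maximal ideal, hence termwise invertible.
The second arrow of the triangle is now a termwise surjection,
so the stalk of~$F$, together with its maps to $G^\bullet$ and~$A^\bullet$, is represented by the kernel
\begin{equation*}
F^\bullet = G^\bullet \times_{A^\bullet \otimes R_0} A^\bullet.
\end{equation*}
A basis of $A^i \otimes R_0$, say of size~$s$, lifts to bases of $G^i$ and~$A^i$.
In these bases $F^i = (R_Y \times_{R_0} R_E)^s = R^s$.
Thus $F^i$ is free, $F^i \otimes_R R_Y = G^i$, and $F^i \otimes_R R_E = A^i$.
\end{proof}

Let $\cN \subset \Db(W)$ be the triangulated subcategory generated by $r_{E*}(\cA_k \otimes L^k)$ for all $k \le -1$, and set
\begin{equation*}
\cP \coloneqq \{ F \in \Dperf(W) \mid F\vert_E \in \cA_0 \}.
\end{equation*}

\begin{proposition}
\label{prop:key}
Restriction to~$Y$ is an equivalence $\cP \simeq \cD'$, and there is a semiorthogonal decomposition $\Db(W) = \langle \cN, \cP \rangle$.
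\end{proposition}

\begin{proof}
By adjunction and~\eqref{eq:lef-e} we have $\Ext^\bullet(\cP,\cN) = 0$.
Tensoring \eqref{eq:seq-w} with $F \in \cP$ we obtain a triangle
\begin{equation}
\label{eq:triangle-w}
r_{E*}(F\vert_E \otimes L^{-1}) \to F \to r_{Y*}(F\vert_Y),
\end{equation}
whose first term lies in~$\cN$ because $\cA_0 = \cA_{-1}$.
Applying $\Ext^\bullet(F',-)$ with $F' \in \cP$, we see that restriction to~$Y$ is fully faithful on~$\cP$.
It takes values in~$\cD'$, since $F\vert_{E_o} \in i_E^*(\cA_0) = \cA'_{-1}$.
Conversely, if $G \in \cD'$, then $G\vert_{E_o} \cong A\vert_{E_o}$ for some $A \in \cA_0$,
and Lemma~\ref{lem:patching} gives $F \in \cP$ with $F\vert_Y \cong G$.
This proves the equivalence.

It remains to show that the triangulated subcategory~$\cT$ generated by $\cN$ and~$\cP$ is all of~$\Db(W)$.
By the equivalence and~\eqref{eq:triangle-w}, it contains $r_{Y*}\cD'$.
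For $A \in \cA_k$ with $k \le -1$, the sequence~\eqref{eq:seq-e} gives a triangle
\begin{equation}
\label{eq:triangle-e}
r_{E*}(A \otimes L^k) \to r_{E*}(A \otimes L^{k+1}) \to r_{Y*}i_{Y*}(A\vert_{E_o} \otimes L^{k+1}).
\end{equation}
If $k \le -2$, the first two terms lie in~$\cN$, hence so does the third.
We have now accounted for every component of~\eqref{eq:sod-y}, so
\begin{equation*}
r_{Y*}\Db(Y) \subset \cT.
\end{equation*}
If $k = -1$, the two outer terms of~\eqref{eq:triangle-e} therefore lie in~$\cT$, and hence $r_{E*}\cA_0 = r_{E*}\cA_{-1} \subset \cT$.
The other components of~\eqref{eq:lef-e} are mapped to~$\cN$, so
\begin{equation*}
r_{E*}\Db(E) \subset \cT.
\end{equation*}
Finally, let $\cI \subset \cO_W$ be the ideal of~$Y$; it is annihilated by the ideal of~$E$.
Any coherent sheaf~$\cF$ on~$W$ is an extension of $\cF/\cI\cF$, which is a sheaf on~$Y$, by $\cI\cF$, which is a sheaf on~$E$.
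Thus $\cT$ contains all coherent sheaves, and $\cT = \Db(W)$.
\end{proof}

\subsection{The main theorem}
\label{ss:main}

The following is~\cite[Theorem~3.11]{K22}, where our $Y$ is denoted by~$X'_o$.

\begin{theorem}
\label{thm:main}
Let $(B,o)$ be a smooth pointed curve over a field~$\kk$,
and let $f \colon X \to B$ be flat, projective, and smooth over~$B^o$, where $X$ has rational singularities.
Let $Z \subset X_o$ be a smooth closed subscheme for which the blowups $\tX = \Bl_Z(X)$ and $Y = \Bl_Z(X_o)$ satisfy~\eqref{eq:geometric}.
Suppose $\Db(E)$ has a $Z$-linear left Lefschetz decomposition~\eqref{eq:lef-e} satisfying \eqref{eq:a0} and~\eqref{eq:lef-eo},
and define $\cD \subset \Db(\tX)$ by~\eqref{eq:def-d}.
Then:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item
the central fiber $\cD_o$ is smooth and proper over~$\kk$, there is an equivalence
\begin{equation*}
\cD_o \simeq \{ G \in \Db(Y) \mid i_Y^*G \in \cA'_{-1} \},
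\end{equation*}
and there is a semiorthogonal decomposition
\begin{equation*}
\Db(Y) = \langle i_{Y*}(\cA'_{1-m} \otimes L^{2-m}), \dots, i_{Y*}(\cA'_{-2} \otimes L^{-1}), \cD_o \rangle;
\end{equation*}
\item
the category $\cD$ is smooth and proper over~$B$,
and together with $\pi^*$ and~$\pi_*$ it is a simultaneous categorical resolution of~$(X,X_o)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By definition $j_*\cN \subset \cB$.
If $F \in \cP$, then restricting to~$E$ the triangle~\eqref{eq:divisor} for~$j$ we obtain a triangle
\begin{equation*}
F\vert_E[1] \to \eps^*j_*F \to F\vert_E,
\end{equation*}
so $j_*F \in \cD$.
Now Proposition~\ref{prop:key} and Lemma~\ref{lem:recognition} give
\begin{equation*}
\cD_o = \cP \simeq \cD'.
\end{equation*}
The equivalence is a pullback functor, so it respects the enhancements.
The category~$\cD'$ is smooth and proper over~$\kk$, being admissible in the derived category of the smooth projective scheme~$Y$.
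Together with~\eqref{eq:sod-y} this proves~(i).

Since $\cD_o = \cP \subset \Dperf(W)$, Proposition~\ref{prop:criterion} with $\Sigma = E_o$ shows that $\cD$ is smooth and proper over~$B$.
For $P \in \Dperf(X)$ we have $(\pi^*P)\vert_E \cong p^*(P\vert_Z) \in \cA_0$, so $\pi^*P \in \cD$.
The functors $\pi^*$ and~$\pi_*$ are adjoint and $B$-linear.
Finally, $\pi_*\cO_\tX \cong \cO_X$ as $X$ has rational singularities,
so $\pi_* \circ \pi^* \cong \id$ by the projection formula.
This proves~(ii).
\end{proof}

\section{Application to nodal degenerations}

For completeness we verify the hypotheses of Theorem~\ref{thm:main} for a node,
with the Lefschetz decomposition chosen in~\cite[\S3.4]{K22}.
We use the following classical facts, see~\cite{Kap}, \cite[Theorem~1.4]{Ott}, and~\cite[\S2.2]{KP}.
Over an algebraically closed field of characteristic different from~$2$,
let $Q$ be a smooth quadric of dimension $2n \ge 2$, let $\cS$ be one of its spinor bundles,
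and let $Q' \subset Q$ be a smooth hyperplane section.
Then $\cS\vert_{Q'}$ is the spinor bundle of~$Q'$, and there are full exceptional collections
\begin{equation}
\label{eq:quadrics}
\begin{aligned}
\Db(Q) &= \langle \cO(1-2n), \dots, \cO(-2), \cS(-1), \cO(-1), \cS, \cO \rangle,
\\
\Db(Q') &= \langle \cO(2-2n), \dots, \cO(-1), \cS\vert_{Q'}, \cO \rangle.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:nodal}}]
Take $Z = \{x_o\}$.
Then $E$ and~$E_o$ are smooth quadrics of dimensions $2n$ and $2n-1$, the blowups $\tX$ and~$Y$ are smooth, and $L = \cO_E(1)$.
The embedding dimension of~$X_o$ at~$x_o$ is one less than that of~$X$,
so a local parameter of~$B$ at~$o$ has nonzero linear term at~$x_o$.
Hence $E_o$ is a hyperplane section of~$E$, and $E$ has multiplicity one in~$W$, which gives~\eqref{eq:geometric}.
As $X$ is normal and $H^{>0}(E,L^i) = 0$ for $i \ge 0$,
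the theorem on formal functions shows that the singularity of~$X$ is rational.

After an extension of degree at most~$2$, the even Clifford algebra of~$E$ is a product of two central simple algebras.
Either factor gives a vector bundle~$\cS_E$ on~$E$ which over~$\bar\kk$ is a sum of copies of one spinor bundle~\cite{Swan}.
Let $\cA_0 = \cA_{-1}$ be generated by the direct summands of~$\cS_E$ and by~$\cO_E$,
and let $\cA_{-2} = \dots = \cA_{1-2n} = \langle \cO_E \rangle$.
The self-$\Ext$ algebras of $\cS_E$ and $\cS_E\vert_{E_o}$ are central simple and sit in degree zero,
so the summands of either bundle generate an admissible subcategory.
Semiorthogonality and vanishing of an orthogonal can be checked over~$\bar\kk$,
so \eqref{eq:lef-e} and~\eqref{eq:lef-eo} follow from~\eqref{eq:quadrics}.
Condition~\eqref{eq:a0} holds by construction, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
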